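\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ot}{\otimes}
\newcommand{\wc}{\circlearrowright}
\newcommand{\pa}{\partial}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Ass}{{\mathsf{Ass}}}
\newcommand{\Com}{{\mathsf{Com}}}
\newcommand{\Lie}{{\mathsf{Lie}}}
\newcommand{\Pois}{{\mathsf{Pois}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ad}{ad}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-A}{Theorem~A}
\newtheorem*{theorem-B}{Theorem~B}
\newtheorem*{theorem-C}{Theorem~C}
\newtheorem*{corollary-D}{Corollary~D}
\newtheorem*{theorem-E}{Theorem~E}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

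\begin{document}

\title{Minimal wheeled resolutions of operads and cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generators of the minimal wheeled resolution of an arbitrary
reduced operad from the cyclic complex of its derivative. This contains the
theorems of Markl, Merkulov and Shadrin on $\Ass$ and $\Com$, and we extend the
first of them to all nonsymmetric operads with bijective partial compositions,
in particular to associativity twisted by any finite-dimensional Hopf algebra.
For operads of enriched rooted trees we describe the resolution completely,
whether it is quadratic or not, and deduce that wheeled Koszulness of a Koszul
operad is undecidable. Finally, we show that the resolutions of the Poisson and
Gerstenhaber operads have generators in every degree that is possible a priori.
\end{abstract}

\maketitle
\tableofcontents

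\section{Introduction}

\noindent
An operad records those operations on an algebra which can be drawn as trees. A
finite-dimensional algebra also has traces, and to include them one passes from
an operad $\cP$ to its {\em wheeled completion} $\cP^\wc$, introduced by Markl,
Merkulov and Shadrin \cite{MMS}. This passage is not exact. The completion
$(\cP_\infty)^\wc$ of the minimal model of $\cP$ usually has higher homology,
which has to be killed by new generators without output. The basic problem is
to find these generators. By a theorem of Dotsenko \cite{Do}, they also govern
the stable homology of Lie algebras of divergence-free derivations of free
$\cP$-algebras.

Merkulov \cite{Mer} showed that $\Lie$ needs no new generators. The main
theorems of \cite{MMS} solve the problem for $\Ass$ and $\Com$. In both cases
the new generators with $n$ inputs have homological degree $n$, which means
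that $\Ass^\wc$ and $\Com^\wc$ are {\em wheeled Koszul}. The question raised in
\cite{MMS}, whether this happens for all Koszul operads, was answered by
Bruinsma \cite{Br}, who found a cycle obstructing it for the Poisson operad.
Later Dotsenko \cite{Do} reformulated wheeled operads in terms of the twisted
associative algebra $\pa\cP$ of operations with one marked input, and related
the wheeled bar construction to cyclic homology. He computed its homology for
$\cP$ with {\em zero} traces when $\pa\cP$ is a free right $\cP$-module.

We use Dotsenko's point of view to study $\cP^\wc$ in two steps:

$\bullet$ we give a formula for the new generators which assumes neither
Koszulness nor freeness;

$\bullet$ we evaluate it on two infinite families of operads, and estimate it
for the Poisson operads.

The ground field $\kk$ has characteristic zero. Operads are {\em reduced}:
$\cP(0)=0$, $\cP(1)=\kk$ and all $\cP(n)$ are finite-dimensional. Koszul operads
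are binary quadratic. Degrees are homological, so they are opposite to those of
\cite{MMS}. Let $CC(\pa\cP)$ be the reduced Connes complex of $\pa\cP$, let
$HC_i(\pa\cP)$ be its homology, and put $|\pa\cP|=HC_0(\pa\cP)$. These are right
$\cP$-modules. We write $\Tor^\cP$ for the derived indecomposables of right
modules, and $M(n)^\vee=M(n)^*\ot\mathrm{sgn}_n$.

\begin{theorem-A}
Let $\cP$ be a reduced operad and $Z=\Ker\big(CC(\pa\cP)\to|\pa\cP|\big)$. Then
$\cP^\wc$ has a minimal wheeled resolution, obtained from $(\cP_\infty)^\wc$ by
adding $(0,n)$-corollas. Those of degree $k$ span the $\Sigma_n$-module
\[
G_k(n)=\Tor^\cP_{k-1}(Z)(n),
\]
which vanishes unless $2\le k\le n$. Moreover:
\begin{itemize}
\item[(i)] $H_i\big((\cP_\infty)^\wc(0,n)\big)\cong HC_i(\pa\cP)(n)$ for $n\ge1$.
\item[(ii)] There is a convergent spectral sequence
\[
E^2_{j,i}=\Tor^\cP_j\big(HC_i(\pa\cP)\big)\ \Longrightarrow\ G_{i+j+1},
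\qquad i\ge1,\ j\ge 0.
\]
\item[(iii)] If $\cP$ is Koszul, then $\cP^\wc$ is wheeled Koszul if and only if
$G_k(n)=0$ for $k<n$, and for each $n$ there is a long exact sequence
\begin{multline*}
\cdots\to\Tor^\cP_k(|\pa\cP|)(n)\to G_k(n)\\
\to HC_{n-k}(\pa\cP^!)(n)^\vee\to\Tor^\cP_{k-1}(|\pa\cP|)(n)\to\cdots.
\end{multline*}
\end{itemize}
\end{theorem-A}

The results on $\Com$ and $\Lie$ follow in a few lines (\S\ref{sec:classical}).
The result on $\Ass$ turns out to depend on a single property of that operad.
Following \cite{DK}, call a nonsymmetric operad {\em invertible} if all its
partial compositions $\circ_i:\cP(m)\ot\cP(n)\to\cP(m+n-1)$, $m,n\ge1$, are
bijective. For example, each finite-dimensional Hopf algebra $E$ gives an
invertible operad with products $*_x$, $x\in E$, and relations
\begin{equation}\label{hopf}
a*_x(b*_yc)=\sum(a*_{x_{(1)}}b)*_{x_{(2)}y}c .
\end{equation}
Operads of this kind were studied by Foissy \cite{Fo}.

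\begin{theorem-B}
Let $\cP$ be an invertible nonsymmetric operad. Put $E=\cP(2)$ and let $\kappa$
be the dimension of the kernel of
\[
E\ot E\to\cP(3),\qquad y\ot x\mapsto y\circ_1x-x\circ_2y .
\]
Then $\cP^\wc$ is wheeled Koszul, so its minimal wheeled resolution is the
wheeled cobar construction of its quadratic dual. For each division of $n$
inputs into a left and a right group, both non-empty and cyclically ordered,
this resolution has $\kappa\,(\dim E)^{n-2}$ generators without output, of degree
$n$. It has no other generators without output.
\end{theorem-B}

The operad $\Ass$ has $\dim E=\kappa=1$, and this case is
\cite[Theorem~A]{MMS}.

The next family includes operads which are not wheeled Koszul. For a twisted
associative algebra $A$, let $\cT_A$ be the operad of vector spaces $B$ equipped
with a left action of the algebra $A(B)$. This is M\'endez's operad of
$A$-enriched rooted trees \cite{Men}. Let $A_\infty=(T(U),\delta)$ be the minimal
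model of $A$. The minimal model of $\cT_A$ is $\cT_{A_\infty}$, and a cyclic word
in $U$ can be read as a wheel in $(\cT_{A_\infty})^\wc$.

\begin{theorem-C}
For $\cP=\cT_A$ one has $G_k=HC_{k-1}(A)$ for all $k\ge2$. The differential of
the minimal wheeled resolution sends the generator attached to a class in
$HC_{k-1}(A)$ to an equivariantly chosen cycle in $|A_\infty|$ representing it.
\end{theorem-C}

In view of Theorems~A and~B one would like a test which tells, from the
presentation of a Koszul operad, whether it is wheeled Koszul. No such test
exists.

\begin{corollary-D}
No algorithm decides whether $\cP^\wc$ is wheeled Koszul, even when $\cP$ is
known to be a nonsymmetric Koszul operad with nine binary generators and
rational relations. The same holds for the question whether
$(\cP_\infty)^\wc\to\cP^\wc$ is a quasi-isomorphism.
\end{corollary-D}

Finally, let $\Pois_d$ be the operad of Poisson algebras with bracket of degree
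$d-1$. Thus $\Pois_1$ is the Poisson operad, $\Pois_2$ is the Gerstenhaber
operad, and $\Pois_d$ is the homology of the little $d$-discs operad for
$d\ge2$. We strengthen the result of \cite{Br} by showing that the whole range
allowed by Theorem~A is occupied.

\begin{theorem-E}
Let $\cP=\Pois_d$ with $d\in\mathbb Z$.
\begin{itemize}
\item[(i)] $G_k(n)\neq0$ if and only if $2\le k\le n$. In this range
$\dim G_k(n)\ge\binom{n-1}{k-2}$.
\item[(ii)] One has $\dim G_n(n)\le(n+1)!$, whereas for each $\alpha<\frac12$
there are infinitely many $n$ with $\sum_k\dim G_k(n)>n!\exp(n^\alpha)$.
\end{itemize}
\end{theorem-E}

We do not obtain the exact dimensions in Theorem~E. Also, for a general operad
the differential in Theorem~A is built by induction on the arity and is not
given by a closed formula.

The sections are arranged as follows.

In \S2 we recall what we need about twisted algebras, right modules and wheeled
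operads.

In \S3 we prove Theorem~A and apply it to $\Com$ and $\Lie$.

In \S4 we compute the higher cyclic homology of a twisted tensor product of two
free algebras and prove Theorem~B.

In \S5 we prove Theorem~C and Corollary~D.

In \S6 we prove Theorem~E.

\section{Wheeled operads and cyclic homology}

\subsection{Twisted algebras}
We view $\Sigma$-modules as functors on finite sets of labels and their
bijections. We write $\ot$ for the Cauchy product, $\circ$ for the composition
product and $I$ for the unit of $\circ$. Vector spaces may carry an internal
grading, as for $\Pois_d$. It produces Koszul signs but is not counted in the
degree. Unless called dg, an operad or algebra lies in degree zero.

The derivative of $M$ is $\pa M(S)=M(S\sqcup\{\star\})$. A {\em twisted algebra}
is a monoid $A=\kk\oplus A_+$ for $\ot$, with $A_+(0)=0$ and finite-dimensional
components. For an operad $\cQ$, substitution into $\star$ makes $\pa\cQ$ a
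twisted algebra, and substitution into the other inputs makes it a right
$\cQ$-module. The product is a map of right modules. For example,
$\pa\Lie=T(I)$ is a tensor algebra and $\pa\Com=S(I)$ is a symmetric algebra.

Put $|A|=A_+/[A_+,A_+]$. The Connes complex is
$CC_i(A)=(A_+^{\ot(i+1)})_{\mathbb Z/(i+1)}$, with the usual signs and the
Hochschild differential. Evaluation on vector spaces turns it into the ordinary
Connes complex, so the standard facts of \cite[Chapters~2 and~3]{Lo} apply. We
use the following ones.

(a) A free graded algebra $R=T(Y)$ has $HC_{>0}(R)=0$. Hence Connes' operator is
an isomorphism $|R|\cong HH_1(R;R)$. It also follows that $CC(A)\to|A|$ is a
quasi-isomorphism for every dg twisted algebra $A$ which is free as a graded
algebra, because in each arity $CC(A)$ is a finite bicomplex. This description
of cyclic homology is due to Feigin and Tsygan \cite{FT}.

(b) For $R=T(Y)$ and a bimodule $N$, the homology $HH(R;N)$ is computed by
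\begin{equation}\label{twoterm}
Y\ot N\to N,\qquad y\ot\nu\mapsto y\nu-\nu y .
\end{equation}
Up to an overall sign, the Hochschild $1$-chain $\nu\ot y_1\cdots y_m$
corresponds to $\sum_ty_t\ot y_{t+1}\cdots y_m\,\nu\,y_1\cdots y_{t-1}$.

(c) In positive arities $HC_i(S(I))=\Omega^i/d\Omega^{i-1}$, where $\Omega$ is
the polynomial de~Rham complex. Its arity $n$ component is the hook
representation $(n-i,1^i)$, of dimension $\binom{n-1}{i}$.

We also need a standard change of rings.

\begin{lemma}\label{shapiro}
Let $R\subset A$ be twisted algebras and let $N$ be an $(R,A)$-bimodule which is
free as a left $R$-module. Then the natural map
$HH(R;N)\to HH(A;A\ot_RN)$ is an isomorphism.
\end{lemma}

\begin{proof}
For a free bimodule $N=R\ot V\ot A$ both sides equal $V\ot A$, in degree zero.
In general, resolve $N$ by free bimodules. The resolution stays exact after
applying $A\ot_R-$, since $N$ is free on the left. Now compare the two
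Hochschild bicomplexes.
\end{proof}

\subsection{Right modules}\label{sec:modules}
Let $\cQ$ be a reduced dg operad and $M$ a dg right $\cQ$-module with $M(0)=0$.
The bar construction $B(M,\cQ)$ is spanned by trees whose root vertex is
decorated by $M$ and whose other vertices are decorated by the suspended
augmentation ideal of $\cQ$. Its differential is the sum of the internal one and
the edge contractions. We denote its homology by $\Tor^\cQ(M)$.

The following properties are standard \cite{Fr}. The functor $B(-,\cQ)$ is
exact, and $B$ preserves quasi-isomorphisms in both arguments. If
$M=(F\circ\cQ,\delta)$ is quasi-free, then $\Tor^\cQ(M)$ is the homology of $F$
with respect to the linear part of $\delta$. We call such a module minimal if
this linear part vanishes.

Every $M$ has a minimal resolution $(F\circ\cQ,\delta)\to M$, and then
$F=\Tor^\cQ(M)$. Indeed, suppose the generators of arities $<n$ have been chosen
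so that the map is a quasi-isomorphism in those arities. Choose equivariantly
cycles representing the homology of its cone in arity $n$, and adjoin
corresponding generators. Their differentials involve only generators of smaller
arity, so they have no linear part.

\subsection{Wheeled operads}
A wheeled operad \cite[\S5]{MMS} consists of an operad $\cQ$, a right
$\cQ$-module $M$ of operations without output (its {\em wheeled part}), and
contractions. The contractions amount to a map of right modules $|\pa\cQ|\to M$,
and the wheeled part of $\cQ^\wc$ is $|\pa\cQ|$; see \cite[\S3]{Do}. We
disregard throughout the $(0,0)$-component, spanned by the loop without
vertices.

Consider the free wheeled operad on generators $W$ with one output and $G$ with
none. Its operadic part is the free operad $\cQ$ on $W$, and its wheeled part is
\begin{equation}\label{free}
|\pa\cQ|\ \oplus\ G\circ\cQ .
\end{equation}
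The first summand consists of graphs with one wheel, the second of trees with
root in $G$. A quasi-free wheeled operad is {\em minimal} if the differential of
each generator is a combination of graphs with at least one internal edge, which
may be a loop. The functor from wheeled operads to wheeled PROPs is exact
\cite[\S5.2]{MMS}, so our resolutions give resolutions of wheeled PROPs as well.

\section{Wheeled resolution of an arbitrary operad}

\subsection{Wheeled completion of $\cP_\infty$}
Let $\cP_\infty$ be a minimal model of $\cP$, with generators $W$. Let
$C=|\pa\cP_\infty|$ be the wheeled part of $(\cP_\infty)^\wc$, and let $K$ be the
kernel of the surjection $C\to|\pa\cP|$.

\begin{proposition}\label{zigzag}
As dg right $\cP_\infty$-modules, $C$ is quasi-isomorphic to $CC(\pa\cP)$ and
$K$ is quasi-isomorphic to $Z$.
\end{proposition}

\begin{proof}
Cut a tree at all edges of the path from $\star$ to the output. This shows that
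$\pa\cP_\infty=T(\pa W\circ\cP_\infty)$ as a graded twisted algebra. Consider the
maps of right modules
\[
CC(\pa\cP)\longleftarrow CC(\pa\cP_\infty)\longrightarrow|\pa\cP_\infty|=C .
\]
The left one is a quasi-isomorphism because $\pa\cP_\infty\to\pa\cP$ is, and the
right one by (a). Both commute with the surjections onto $|\pa\cP|$, so they
restrict to quasi-isomorphisms of the kernels.
\end{proof}

\subsection{Proof of Theorem A (see \S1)}\label{sec:A}
Part (i) follows from Proposition~\ref{zigzag}.

{\bf Step 1: the resolution.} Choose a minimal resolution
$\rho:(F\circ\cP_\infty,\delta)\to K$. By Proposition~\ref{zigzag},
$F=\Tor^{\cP_\infty}(K)=\Tor^\cP(Z)$. Let $G=sF$ be its suspension. The cone of
$\rho$, viewed as a map to $C$, is the dg right module
\begin{equation}\label{cone}
C\oplus G\circ\cP_\infty,\qquad \delta(sf)=\rho(f)-s\,\delta f .
\end{equation}
It contains $C$ as a dg submodule. By \eqref{free}, it is the wheeled part of a
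quasi-free wheeled operad on $W$ and $G$. This wheeled operad is minimal,
because $\delta f$ has no linear part and each graph in $C$ has an edge. Since
$\rho$ is a quasi-isomorphism onto $K$, the map from the cone to
$C/K=|\pa\cP|$ is a quasi-isomorphism. We have thus resolved $\cP^\wc$.

The generators do not depend on the choices. Indeed, the operadic part of any
minimal resolution is a minimal model $\cP_\infty$, and its wheeled part is an
extension of a minimal module $G'\circ\cP_\infty$ by $C$. Hence
$G'\circ\cP_\infty$ is quasi-isomorphic to the cone of $C\to|\pa\cP|$, that is,
to $sK$. So $G'\cong s\Tor^\cP(Z)$.

{\bf Step 2: the spectral sequence.} We have $H_0(Z)=0$ and
$H_i(Z)=HC_i(\pa\cP)$ for $i\ge1$. The bicomplex $B(Z,\cP)$ is finite in each
arity. Taking first the homology of $Z$ gives (ii), and shows that $G_k=0$ for
$k<2$.

{\bf Step 3: the wheeled bar construction.} The complex $B^\wc(\cP^\wc)(0,n)$ of
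\cite[\S4]{MMS} is spanned by two kinds of graphs. Trees with root in
$|\pa\cP|$ form the subcomplex $B(|\pa\cP|,\cP)$. The other graphs have a wheel.
If $i+1$ vertices lie on it, their decorations form an element of
$CC_i(\pa\cP)$. For $i>0$, contracting the edges of the wheel gives the
Hochschild differential. For $i=0$ it gives the projection to $|\pa\cP|$. Thus,
when graded by the number of edges, the whole complex is
\[
B\big(\mathrm{Cone}(CC(\pa\cP)\to|\pa\cP|),\cP\big)(n),
\]
and its homology in degree $k$ is $G_k(n)$.

A graph with $n$ legs in this complex has at most $n$ edges, so $G_k(n)=0$ for
$k>n$. It has exactly $n$ edges if and only if it has a wheel and all its
vertices are binary. For Koszul $\cP$, wheeled Koszulness means by definition
\cite[\S5.2]{MMS} that the homology is concentrated in this top degree. This is
the first claim of (iii).

{\bf Step 4: the exact sequence.} Let $\cP$ be Koszul. Then $\cP_\infty$ is the
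cobar construction of the Koszul dual cooperad, and $W(m)=\cP^!(m)^\vee$ lies in
degree $m-2$. The module $C=|T(\pa W)|\circ\cP_\infty$ is quasi-free, generated
by the graphs all of whose vertices lie on the wheel. The linear part of the
differential splits a vertex into two vertices lying on the wheel. It is dual to
the product of $\pa\cP^!$, up to operadic suspension, which contributes the twist
by $\mathrm{sgn}_n$. A generator with $i+1$ vertices and $n$ legs has degree
$n-i-1$. Therefore
\[
\Tor^{\cP_\infty}_{k-1}(C)(n)\cong HC_{n-k}(\pa\cP^!)(n)^\vee .
\]
The long exact sequence of $\Tor$ for $0\to K\to C\to|\pa\cP|\to0$ is the one
in (iii). \hfill$\Box$

\subsection{The operads $\Com$ and $\Lie$}\label{sec:classical}

\begin{example}
The module $|\pa\Com|=\Com$ is free on one generator of arity one. So for
$n\ge2$ part (iii) gives $G_k(n)=HC_{n-k}(T(I))(n)^\vee$. By (a) this vanishes
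for $k\ne n$, and for $k=n$ it is spanned by cyclically skew-symmetric corollas.
Hence $\Com^\wc$ is wheeled Koszul, with the generators of
\cite[Theorem~B]{MMS}.
\end{example}

\begin{example}
For $\Lie$ the complex $Z$ is acyclic by (a), so $G=0$, as in \cite{Mer}. Now
(iii) and (c) give
\begin{equation}\label{lietor}
\dim\Tor^\Lie_j(|\pa\Lie|)(n)=\dim HC_{n-1-j}(S(I))(n)=\binom{n-1}{j}.
\end{equation}
This is an instance of the Koszul duality for Lie--Hodge decompositions of
\cite{BFPRW}. We use it in \S6.
\end{example}

\section{Wheeled resolutions for twisted associativity}

\subsection{Twisted tensor products}
Let $X$ and $Y$ be finite-dimensional vector spaces, placed in arity one, and
let $\tau:X\ot Y\to Y\ot X$ be any linear map. We write $x_i$ for $x\in X$
carrying the label $i$. Let $A_\tau$ be the twisted algebra generated by $X$ and
$Y$ with the relations
\[
x_i\,y_j=\sum y'_j\,x'_i,\qquad\text{where }\ \tau(x\ot y)=\sum y'\ot x' .
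\]
The left-hand sides have no overlaps. Hence the monomials $uw$, with $u$ a word
in $Y$ and $w$ a word in $X$, are normal forms, $A_\tau=T(Y)\ot T(X)$, and
$A_\tau$ is Koszul \cite[Chapter~4]{LV}. Define the operator
\[
\Theta_{p,q}:Y^{\ot q}\ot X^{\ot p}\to Y^{\ot q}\ot X^{\ot p},\qquad
uw\mapsto\text{the normal form of }wu .
\]

The relations preserve the ordered set of labels carried by letters from $X$,
and likewise for $Y$. So $CC(A_\tau)(S)$ splits into summands indexed by pairs
$(c,c')$ of cyclic orders on complementary subsets of $S$. Here $c$ orders the
$p$ labels of $X$-letters and $c'$ orders the $q$ labels of $Y$-letters. Let
$H(c,c')$ be the corresponding summand of $HC_1(A_\tau)$. The following
proposition is a version with coefficients of \cite[Theorem~6.1.1]{MMS}.

\begin{proposition}\label{twisted}
We have $HC_i(A_\tau)=0$ for $i\ge2$. The space $H(c,c')$ vanishes if $p=0$ or
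$q=0$, and otherwise $H(c,c')\cong\Ker(1-\Theta_{p,q})$.
\end{proposition}

\begin{proof}
If $p=0$ or $q=0$, the summand comes from a free algebra and (a) applies. Assume
$p,q\ge1$. Write $A=A_\tau$ and $R=T(Y)$, and fix a label $z$ in $c$.

Each cyclic chain has a unique rotation in which $z$ lies in the first tensor
factor. Our summand is therefore a summand of the normalized Hochschild complex
of $A$ with coefficients in the bimodule $A_z$, spanned by the monomials which
contain an $X$-letter labelled $z$. Let $N\subset A_z$ be spanned by the
monomials in which this is the first $X$-letter. It is an $(R,A)$-bimodule. The
normal forms show that $N$ is free as a left $R$-module and that $A_z=A\ot_RN$.
By Lemma~\ref{shapiro}, the inclusions induce an isomorphism
\begin{equation}\label{reduce}
HH(R;N)\cong HH(A;A_z).
\end{equation}
By (b) there is no homology in degrees $\ge2$.

Consider the $(c,c')$-summand of the complex \eqref{twoterm}. Its target is
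$F_0\oplus\dots\oplus F_{q-1}$, where the spaces
$F_t\cong Y^{\ot q}\ot X^{\ot p}$ correspond to the $q$ linear orders refining
$c'$. The multiplication $y\ot\nu\mapsto y\nu$ identifies its source with the
same space. The differential becomes $1-\theta$, where $\theta(y\nu)=\nu y$. The
operator $\theta$ maps each $F_t$ to the cyclically next one, and
$\theta^q(uw)=wu$. So projection to any chosen summand $F_0$ maps
$\Ker(1-\theta)$ isomorphically onto $\Ker(1-\Theta_{p,q})$.
\end{proof}

\subsection{Invertible operads}
Let $\cP$ be an invertible nonsymmetric operad and $E=\cP(2)$. We identify $\cP$
with its symmetrization. For each planar tree with $n$ leaves, composition along
the tree is a bijection from its space of decorations onto the nonsymmetric
component $\cP(n)$. The bar construction of $\cP$ in arity $n$ is therefore the
tensor product of that component with the bar construction of $\Ass$. In
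particular $\cP$ is Koszul, as is also shown in \cite{Fo}.

\begin{example}
Read \eqref{hopf} from left to right as a rewriting rule. Both ways of rewriting
$a*_x(b*_y(c*_zd))$ end in
\[
\sum\big((a*_{x_{(1)}}b)*_{x_{(2)}y_{(1)}}c\big)*_{x_{(3)}y_{(2)}z}d .
\]
So the left combs give $\cP(n)\cong E^{\ot(n-1)}$. The map
$x\ot y\mapsto\sum x_{(1)}\ot x_{(2)}y$ is bijective because $E$ has an
antipode. Hence any other binary tree gives such an isomorphism too, and $\cP$
is invertible. For the group algebra of a finite group $\Gamma$, the number
$\kappa$ counts the orbits of the permutation $(y,x)\mapsto(xy,x)$, so
$\kappa=\sum_{x\in\Gamma}|\Gamma|/\mathrm{ord}(x)$.
\end{example}

Take $X=Y=E$, and define $\tau$ by $x\circ_2y=\sum y'\circ_1x'$. The assignment
$x_i\mapsto x(i,\star)$, $y_j\mapsto y(\star,j)$ defines an algebra map
$A_\tau\to\pa\cP$. On normal forms it is composition along a binary tree, so it
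is an isomorphism. The labels in $c$ are the inputs to the left of $\star$, and
those in $c'$ are the inputs to its right.

\begin{lemma}\label{insertion}
Let $(\tilde c,\tilde c')$ be obtained from $(c,c')$ by replacing one label $j$
with two consecutive labels $j',j''$. Then the right action
$\circ_j:H(c,c')\ot E\to H(\tilde c,\tilde c')$ is bijective.
\end{lemma}

\begin{proof}
The mirror image of $\cP$ is also invertible, so we may assume that $j$ lies in
$c'$. We may also assume $p\ge1$, since otherwise both sides vanish.

Write $\iota_e$ for the substitution of $e\in E$ at $j$. It preserves $R$, which
is spanned by the operations whose leftmost input is $\star$, and it preserves
$N$. So it commutes with \eqref{reduce}, and we can compute it in the complex
\eqref{twoterm}. Choose as $F_0$ the summand whose linear order begins with $j$,
and as $\tilde F_0$ the summand whose linear order begins with $j'$.

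If $y$ does not carry the label $j$, then $y\ot\nu$ is sent to
$y\ot\iota_e(\nu)$, which has no component in $\tilde F_0$. If $y$ carries $j$,
write $\iota_e(y)=\sum y'y''$, where $y'$ carries $j'$ and $y''$ carries $j''$.
By (b), the element $y\ot\nu$ is sent to
\[
\sum\big(y'\ot y''\nu+y''\ot\nu y'\big),
\]
whose component in $\tilde F_0$ is $\sum y'y''\nu=\iota_e(y\nu)$. Under the
isomorphisms of Proposition~\ref{twisted}, the map in question is thus a
restriction of $\circ_j:F_0\ot E\to\tilde F_0$.

The latter map is a partial composition of $\cP$, hence bijective. It
intertwines $\Theta_{p,q}\ot1$ with $\Theta_{p,q+1}$, because
$\iota_e(uw)=\iota_e(u)w$ and $\iota_e(wu)=w\,\iota_e(u)$. So it restricts to a
bijection between the spaces of fixed vectors.
\end{proof}

\subsection{Proof of Theorem B (see \S1)}
Put $H=HC_1(\pa\cP)$. By Proposition~\ref{twisted} and Theorem~A(ii), we have
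$G_k=\Tor^\cP_{k-2}(H)$. By definition $\kappa=\dim\Ker(1-\Theta_{1,1})$, so
Lemma~\ref{insertion} gives $\dim H(c,c')=\kappa\,(\dim E)^{p+q-2}$ for
$p,q\ge1$.

The complex $B(H,\cP)$ splits according to the pair $(c,c')$ of cyclic orders on
the leaves. Each summand is a direct sum over shapes. A shape consists of a root
with two non-empty cyclically ordered groups of inputs, and planar trees grafted
to these inputs. By Lemma~\ref{insertion} and invertibility, composition
identifies the space of decorations of each shape with $H(c,c')$. These
identifications commute with edge contractions. So the summand is
\[
H(c,c')\ot D_p\ot D_q ,
\]
where $D_p$ is the complex of undecorated shapes with one group of inputs and
$p$ cyclically ordered leaves, graded by the number of edges.

The shapes in $D_p$ with $j$ edges are the faces of codimension $j$ of the
$(p-1)$-dimensional cyclohedron, and $D_p$ is its cellular cochain complex
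\cite{Ma}. Its homology is therefore one-dimensional and lies in degree $p-1$.
Hence $\Tor^\cP(H)(n)$ lies in degree $n-2$, and its $(c,c')$-summand has the
dimension of $H(c,c')$. By Theorem~A(iii), $\cP^\wc$ is wheeled Koszul and has
the stated generators. A wheeled Koszul operad is resolved by the wheeled cobar
construction of its quadratic dual \cite[\S5.2]{MMS}. \hfill$\Box$

\section{Wheeled enriched trees and an application}

\subsection{Proof of Theorem C (see \S1)}
We first recall the structure of $\cT=\cT_A$ for a dg twisted algebra $A$;
compare \cite{Men}. The free $\cT$-algebra on $V$ is defined recursively by
$B=A(B)\ot V$, with the action $\alpha\cdot(\beta\ot v)=\alpha\beta\ot v$. Thus
$\cT(S)$ is spanned by rooted trees with vertex set $S$, each vertex being
decorated by $A$ evaluated on the set of its children. In particular,
$A\mapsto\cT_A$ preserves quasi-isomorphisms.

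An action of a free algebra is subject to no relations, so $\cT_{T(U)}$ is the
free operad on $U\ot I$. Hence $\cT_{A_\infty}$ is a minimal model of $\cT_A$. If
$A$ is Koszul and generated in arity one, the generators of $\cT_{A_\infty}$ of
degree $i$ have arity $i+2$, so $\cT_A$ is Koszul. This is one direction of
M\'endez's theorem.

Next we compute $|\pa\cT|$. Let $R=A\circ\cT\subset\pa\cT$ be spanned by the
trees whose root is $\star$. Let $D=(\pa A\circ\cT)\ot I\subset\pa\cT$ be spanned
by the trees in which $\star$ is a childless child of the root. Then $R$ is a
subalgebra and $RD\subset D$. Factoring a tree along the path from the root to
$\star$ shows that multiplication is an isomorphism
\[
\bigoplus_{r\ge0}D^{\ot r}\ot R\ \cong\ \pa\cT .
\]
The number $r$ is an algebra grading. For $r\ge1$ consider the map
\[
d_1\cdots d_r\,\beta\ \longmapsto\ \pm[\,\beta d_1\ot d_2\ot\dots\ot d_r\,]
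\in(D^{\ot r})_{\mathbb Z/r},
\]
with the Koszul sign. It vanishes on commutators with elements of $R$ and of
$D$. Since these generate $\pa\cT$, it vanishes on all commutators. The induced
map on the commutator quotient has the inverse
$[d_1\ot\dots\ot d_r]\mapsto d_1\cdots d_r$. We obtain an isomorphism of
complexes, natural in $A$,
\begin{equation}\label{split}
|\pa\cT_A|\ \cong\ |A|\circ\cT_A\ \oplus\ \bigoplus_{r\ge1}(D^{\ot r})_{\mathbb Z/r}.
\end{equation}
Its first summand is a right submodule.

Apply \eqref{split} to $A_\infty$. By the K\"unneth formula the second summand
has homology only in degree zero. By (a), the first summand has homology
$HC(A)\circ\cT_A$. Choose equivariantly cycles in $|A_\infty|$ representing
$HC_{\ge1}(A)$. They define a map of dg right modules
\[
\rho:HC_{\ge1}(A)\circ\cT_{A_\infty}\to K,
\]
where the generators of the source are closed. We have just seen that $\rho$ is
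an isomorphism on $H_i$ for $i\ge1$, and $H_0$ vanishes on both sides. So $\rho$
is a minimal resolution of $K$, and \eqref{cone} is the wheeled resolution
described in the theorem. \hfill$\Box$

\begin{example}
For $A=S(I)$ we get the Koszul operad of non-associative permutative algebras,
with the relation $a(bc)=b(ac)$. By (c), $G_k(n)$ is the hook representation
$(n-k+1,1^{k-1})$ for $2\le k\le n$. So this operad is not wheeled Koszul.
\end{example}

\begin{example}\label{mixed}
For $A=A_\tau$ write $x_a\cdot b=a\succ_xb$ and $y_c\cdot b=b\prec_yc$. Then
$\cT_{A_\tau}$ is the nonsymmetric Koszul operad with the relations
\[
a\succ_x(b\prec_yc)=\sum(a\succ_{x'}b)\prec_{y'}c .
\]
By Theorem~C and Proposition~\ref{twisted}, $G$ lies in degree two and
\[
G_2(n)\cong\bigoplus_{(c,c')}\Ker(1-\Theta_{p,q}),\qquad p+q=n,\quad p,q\ge1 .
\]
So $\cT_{A_\tau}^\wc$ is wheeled Koszul if and only if no $\Theta_{p,q}$ with
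$p+q\ge3$ has the eigenvalue $1$.

For the single relation $a\succ(b\prec c)=\lambda\,(a\succ b)\prec c$ we have
$\Theta_{p,q}=\lambda^{pq}$. This operad is wheeled Koszul if and only if
$\lambda$ is not a root of unity. If $\lambda$ has prime order $\ell$, the first
failure occurs in arity $\ell+1$.
\end{example}

\subsection{Proof of Corollary D (see \S1)}
An instance of Post's correspondence problem consists of pairs $(g_s,h_s)$ of
words, which we may take over the alphabet $\{1,2\}$. A solution is a non-empty
sequence $w=s_1\dots s_p$ for which the concatenations
$g_w=g_{s_1}\cdots g_{s_p}$ and $h_w=h_{s_1}\cdots h_{s_p}$ coincide. The
existence of a solution is undecidable for instances with five pairs \cite{Ne}.
We encode such an instance by $3\times3$ matrices, in the manner of Paterson
\cite{Pa}.

Put $\val(a_0a_1\dots)=\sum a_i3^i$. This function is injective on words over
$\{1,2\}$. For $1\le s\le5$ let
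\[
N_s=\begin{pmatrix}3^{|g_s|}&0&\val g_s\\0&3^{|h_s|}&\val h_s\\0&0&1\end{pmatrix},
\qquad u=\begin{pmatrix}0\\0\\1\end{pmatrix},\qquad v=(4,\,-4,\,1).
\]
For any sequence $w$, possibly empty, the product $N_w=N_{s_1}\cdots N_{s_p}$
satisfies
\[
f(w):=vN_wu=1+4(\val g_w-\val h_w).
\]
This is an odd integer, and $|f(w)|=1$ if and only if $g_w=h_w$.

Put $M_0=\frac12uv$ and $M_s=2N_s$ for $1\le s\le 5$. Let $X$ have the basis
$x^0,\dots,x^5$, let $Y=\kk^3$, and set $\tau(x^s\ot y)=M_sy\ot x^s$. The operad
$\cP=\cT_{A_\tau}$ of Example~\ref{mixed} is Koszul and has nine binary
generators. The operator $\Theta_{p,q}$ is the direct sum of the operators
$M_w^{\ot q}$ over all words $w$ of length $p$ in $\{0,\dots,5\}$.

If $w$ does not contain $0$, then $M_w$ is triangular with integer diagonal
entries $\ge2$, and $1$ is not an eigenvalue of $M_w^{\ot q}$. Otherwise $w$ is a
rotation of a word $0w_10w_2\dots0w_b$, where $b\ge1$ and the $w_t$ do not
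contain $0$. Then $M_w$ has rank at most one, and its only non-zero eigenvalue
is its trace
\[
2^{a-b}f(w_1)\cdots f(w_b),\qquad a=|w_1|+\dots+|w_b| .
\]
Suppose that a power of this rational number equals $1$. Then $a=b$ and all
$|f(w_t)|=1$. Since $a=b\ge1$, some $w_t$ is non-empty, and it is a solution.
Conversely, if $w$ is a solution, then the matrix of the word $0^{|w|}w$ has the
eigenvalue $1$, and so does $\Theta_{2|w|,1}$.

Thus, if the instance has no solution, then $G=0$. In that case
$(\cP_\infty)^\wc$ resolves $\cP^\wc$, and $\cP^\wc$ is wheeled Koszul. If it has
a solution, then $G_2(n)\ne0$ for some $n\ge3$, and both properties fail.
\hfill$\Box$

\section{Wheeled $\Pois_d$}

\subsection{The algebra $\pa\Pois_d$}
The operad $\cP=\Pois_d$ is Koszul. Up to operadic suspensions it is self-dual
and equals $\Com\circ\Lie$ as a $\Sigma$-module \cite[\S13.3]{LV}. Operadic
suspension tensors each of our complexes in arity $n$ with a line, so it changes
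no dimensions. Until the end of \S\ref{sec:Ei} we suspend $\cP$ so that the
bracket has internal degree zero, and we omit the internal degree shift carried
by the product.

Write $L$ for $\Lie$, regarded as a Lie algebra in right $\Lie$-modules. It is
the free Lie algebra on $I$, with enveloping algebra $U=T(I)=\pa\Lie$. The
operators $\ad_a=\{a,\star\}$ and $m_a=a\cdot\star$ in $\pa\cP$ satisfy, with
Koszul signs,
\begin{equation}\label{semidirect}
[\ad_a,\ad_b]=\ad_{\{a,b\}},\qquad[\ad_a,m_b]=m_{\{a,b\}},\qquad[m_a,m_b]=0 .
\end{equation}
Let $\mathfrak g$ be the semidirect product of $L$ with its adjoint module. The
relations \eqref{semidirect} give an algebra map $U(\mathfrak g)\to\pa\cP$. The
chain rule gives $\pa(\Com\circ\Lie)=S(L)\ot U$, so this map is an isomorphism by
the Poincar\'e--Birkhoff--Witt theorem.

\subsection{Proof of Theorem E(i) (see \S1)}\label{sec:Ei}
By Theorem~A it suffices to prove the inequality. Call the number of commutative
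products in an operation its {\em weight}. All our complexes, and the spectral
sequence of Theorem~A(ii), are graded by weight. The weight zero part of $\cP$
is $\Lie$. The weight zero part of $\pa\cP$ is $U$, and its weight one part is
the $U$-bimodule $N=L\ot U$, spanned by the elements $m_au$.

By (a), $HC_{\ge1}(\pa\cP)$ vanishes in weight zero. A cyclic chain of weight one
has exactly one tensor factor in $N$. So the weight one part of $HC_i(\pa\cP)$ is
\[
HH_i(U;N)\cong H_i(L;L\ot U).
\]
This is the Cartan--Eilenberg isomorphism \cite[\S3.3]{Lo}, and by
\eqref{semidirect} the action of $L$ is adjoint on both factors. The group
vanishes for $i\ge2$ by (b). Consider now the weight one part of the spectral
sequence. In it the root of a tree already has weight one, so all other vertices
are decorated by $\Lie$. Hence the weight one part of $G_k$ is
\[
\Tor^\Lie_{k-2}\big(H_1(L;L\ot U)\big).
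\]

Symmetrization identifies the adjoint module $U$ with $\bigoplus_{a\ge0}S^aL$,
and $S^{a+1}L$ is a direct summand of $L\ot S^aL$. So $U_+$ is a direct summand
of $L\ot U$. These splittings are natural in the Lie algebra, and therefore
commute with the right action of $\Lie$. Hence $M=H_1(L;U_+)$ is a direct
summand of the right $\Lie$-module $H_1(L;L\ot U)$.

Connes' operator is natural too, so (a) gives isomorphisms of right modules
\[
|\pa\Lie|\cong HH_1(U;U)\cong H_1(L;\kk)\oplus H_1(L;U_+)=I\oplus M .
\]
Since $\Lie$ is Koszul, $\Tor^\Lie_j(I)(n)$ vanishes for $j\neq n-1$. By
\eqref{lietor}, we get $\dim\Tor^\Lie_j(M)(n)=\binom{n-1}{j}$ for
$0\le j\le n-2$. Taking $j=k-2$ finishes the proof. \hfill$\Box$

\subsection{Proof of Theorem E(ii) (see \S1)}
A tree with $n$ leaves in $B(|\pa\cP|,\cP)$ has fewer than $n$ edges. So by
Theorem~A(iii), $G_n(n)$ embeds into $|\pa\cP^!|(n)^\vee$, whose dimension is at
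most $\dim\cP^!(n+1)=(n+1)!$. We prove the second claim in three steps.

{\bf Step 1.} The Hochschild homology of $\pa\cP=U(\mathfrak g)$ is computed by
the complex $\Lambda(\mathfrak g)\ot U(\mathfrak g)$. The exponential generating
series of $\mathfrak g$ is $-2\log(1-x)$, so this complex has the series
$(1-x)^{-4}$, and its dimension in arity $n$ is $(n+3)!/6$. Connes' exact
sequence gives $\dim HC_i\le\dim HH_i+\dim HC_{i-2}$. So each of the groups
$HC_i(\pa\cP)(n)$, $0\le i<n$, has dimension at most $(n+3)!/6$. The same holds
for $\cP^!$ by self-duality. Theorem~A(iii) now yields
\begin{equation}\label{lower}
\sum_k\dim G_k(n)\ \ge\ \dim\Tor^\cP(|\pa\cP|)(n)-(n+4)! .
\end{equation}

{\bf Step 2.} Regard $\Com$ as a right $\cP$-module on which the bracket acts by
zero. The map $\cP\to|\pa\cP|$, $a\mapsto m_a$, is a map of right modules. By
\eqref{semidirect}, $m_{\{b,c\}}$ is a commutator, and modulo commutators
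\[
m_{a\{b,c\}}=\pm m_a[\ad_b,m_c]\equiv\pm[m_c,m_a]\ad_b=0 .
\]
So the map factors through $\Com$. Its composite with
$|\pa\cP|\to|\pa\Com|=\Com$ is the identity. Hence $F=\Tor^\cP(\Com)$ is a direct
summand of $\Tor^\cP(|\pa\cP|)$. By \eqref{lower}, it remains to show that
$\dim F(n)/(n!\exp(n^\alpha))$ is unbounded for each $0<\alpha<\frac12$.

{\bf Step 3.} Let $F_j^b$ be the part of $F$ of degree $j$ with $b$ brackets.
For $t\in\mathbb C^\times$ put
\[
\chi(y)=\sum_{n,j,b}(-1)^jt^b\dim F_j^b(n)\,\frac{y^n}{n!} .
\]
The corresponding series of $\cP=\Com\circ\Lie$ is $(1-tx)^{-1/t}-1$. Taking
Euler characteristics in the minimal resolution $F\circ\cP\to\Com$, we find
$\chi\big((1-tx)^{-1/t}-1\big)=e^x-1$. Thus
\[
1+\chi(y)=\exp\frac{1-(1+y)^{-t}}{t},
\]
which is holomorphic for $|y|<1$.

Put $\gamma=\alpha/(1-\alpha)<1$, and choose a non-real $t$ with $|t|=1$ and
$\sigma=\mathrm{Re}\,t>\gamma$. For $\varepsilon>0$ the number
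$-\varepsilon^{-t}/t$ has modulus $\varepsilon^{-\sigma}$, and its argument is a
non-constant affine function of $\log\varepsilon$. It is therefore real and
positive along a sequence $\varepsilon\to0$. Along this sequence
\[
|1+\chi(-1+\varepsilon)|\ge\exp(\varepsilon^{-\sigma}-1).
\]
Suppose that $\dim F(n)\le c\,n!\exp(n^\alpha)$ for some $c$ and all $n$. Since
$n^\alpha-\varepsilon n/2\le(2/\varepsilon)^{\gamma}$, we would have
\[
|\chi(-1+\varepsilon)|\le c\sum_{n\ge1}\exp(n^\alpha-\varepsilon n)
\le\frac{2c}{\varepsilon}\exp\big((2/\varepsilon)^\gamma\big).
\]
This contradicts the previous estimate, because $\sigma>\gamma$. \hfill$\Box$

\end{document}
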